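\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\let\pa=\partial
\let\f=\frac
\let\D=\Delta
\let\na=\nabla
\let\vr=\varrho
\let\lam=\lambda
\let\wt=\widetilde
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\dive{\operatorname{div}}
\def\curl{\operatorname{curl}}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Locally helical data for 3-D inhomogeneous N-S]
{Global regularity for 3-D inhomogeneous Navier-Stokes equations with locally helical data and rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove global well-posedness of the 3-D inhomogeneous Navier-Stokes equations for large data which, near each point and at each scale, are weakly close to being invariant under some screw motion. The axis and the pitch may depend on the point and on the scale. The density is merely measurable, and the ratio of its upper and lower bounds is arbitrary. The result follows from a general principle: data bounded in a Morrey norm generate global solutions as soon as their weak limits under translations and dilations generate sufficiently regular solutions with a uniform bound. As an application, any global strong flow of a homogeneous fluid stays global when a thin twisted tube of another fluid, of arbitrary density and Reynolds number, is inserted along any closed curve.
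\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is about large global solutions of the 3-D inhomogeneous incompressible Navier-Stokes system (IN-S):
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\pa_tu+u\cdot\na u)-\D u+\na P=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$.

If $\rho\equiv1$, this is the classical Navier-Stokes system (N-S). Three symmetry classes of large data are known to give global regular solutions of N-S: planar flows \cite{Lady59}, helical flows \cite{MTL}, and axisymmetric flows without swirl \cite{Lady68,UY}. Flows in the first two classes have infinite energy in $\R^3$, so one wants to know how far these symmetries can be relaxed. Chemin and Gallagher \cite{CG10} proved global regularity for the slowly varying data
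\begin{equation}\label{slow}
u_0^\ve(x)=(U^1+\ve V^1,U^2+\ve V^2,V^3)(x_1,x_2,\ve x_3),\qquad \dive(U^1,U^2,0)=\dive V=0,
\end{equation}
with smooth profiles and small $\ve$. Liu and Zhang \cite{LZ} replaced this form by the smallness of $\pa_3u_0$ in an anisotropic Sobolev norm. Other results on almost planar data are in \cite{Miller,Mucha}, and stability under weak convergence of the data is studied in \cite{BG,BCG}.

For IN-S with a density that is only bounded from above and below, Paicu, Zhang and Zhang \cite{PZZ} proved global well-posedness when $\|u_0\|_{L^2}\|\na u_0\|_{L^2}$ is small. We refer to \cite{AGZ,DW,FM,HNSWZZ,Zhang} for other classes of critical data. Large slowly varying velocities were treated by Chemin, Paicu and Zhang \cite{CPZ} and by Chemin and Zhang \cite{CZ}. In \cite{CZ}, $V=0$ and $\rho_0=1+\eta\varsigma_0(x_1,x_2,\ve x_3)$, where $\eta$ is small and the profiles are Schwartz functions satisfying two moment conditions. That proof rests on optimal time-decay estimates for 2-D IN-S. Liu \cite{Liu} obtained such estimates in $L^p$-based Besov spaces, and proposed to use them for the general data \eqref{slow} with a density close to a constant.

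\smallskip

Our purpose is to show that none of the following is needed: a fixed direction, a planar model flow, or a smooth or nearly constant density. We consider divergence-free $u_0\in H^1(\R^3)$ and measurable $\rho_0$ such that, for some $M\geq1$,
\begin{equation}\label{M}
M^{-1}\leq\rho_0\leq M,\qquad
\int_{B(x,R)}\bigl(|\rho_0-1|^3+|u_0|^2+|\na u_0|^2\bigr)\,dy\leq MR
\quad\forall\ x\in\R^3,\ R\geq1 .
\end{equation}
Linear growth in $R$ is the growth of a planar or helical flow with finite energy per unit length. No constant below depends on $\|u_0\|_{H^1}$.

A \emph{screw field} is a vector field $Z(y)=e+\kappa\,e\times(y-x_0)$ with $|e|=1$, $\kappa\in\R$ and $x_0\in\R^3$. We set
$$\cL_Z\rho=Z\cdot\na\rho,\qquad \cL_Zu=Z\cdot\na u-\kappa\,e\times u .$$
A pair $(\rho,u)$ is \emph{helical} if $\cL_Z\rho=0$ and $\cL_Zu=0$ for some screw field $Z$. Planar flows with three components are the case $\kappa=0$.

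\begin{thm}\label{thm1}
For every $M\geq1$ there are $\epsilon>0$ and $N>0$ with the following property. Let $(\rho_0,u_0)$ satisfy \eqref{M}. Assume that for every $x\in\R^3$ and $r\geq1$ there is a screw field $Z$, depending on $x$ and $r$, such that
\begin{equation}\label{flat}
r\,|\cL_Ze^{r^2\D}\rho_0|+r^2|\cL_Ze^{r^2\D}u_0|\leq\epsilon\quad\text{on }B(x,r/\epsilon).
\end{equation}
Then \eqref{INS} has a unique global strong solution, and
\begin{equation}\label{decay}
\int_{B(x,R)}\bigl(|u(t)|^2+(1+t)|\na u(t)|^2\bigr)\,dy\leq NR\qquad\forall\ x\in\R^3,\ t\geq0,\ R\geq\sqrt{1+t}.
\end{equation}
\end{thm}

We deduce this from a principle in which no symmetry appears. Let $(\rho_0^n,u_0^n)$ be a sequence satisfying \eqref{M} with the same $M$. We call $(\lam,\bar\rho_0,v_0)$ a \emph{tangent datum} if there are $x_n\in\R^3$ and $r_n\geq1$ such that, along a subsequence and in the sense of distributions,
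\begin{equation}\label{tangent}
r_n^{-1}\to\lam\in[0,1],\qquad \rho_0^n(x_n+r_n\,\cdot)\to\bar\rho_0,\qquad r_nu_0^n(x_n+r_n\,\cdot)\to v_0 .
\end{equation}

\begin{thm}\label{thm2}
Assume that there is $K_0$ such that every tangent datum with $\lam<1$ generates a tame\footnote{See Definition \ref{deftame}. Strong solutions are defined in Lemma \ref{lemloc}.} solution $(\bar\rho,v)$ on $]0,1-\lam^2]$ with
$$\|v(1-\lam^2)\|_{L^4(B(0,1))}\leq K_0.$$
Then for all large $n$ the strong solution $(\rho^n,u^n)$ issued from $(\rho_0^n,u_0^n)$ is global, and it satisfies \eqref{decay} with $N$ depending only on $M$ and $K_0$.

Moreover, let $t_n\geq0$, $x_n\in\R^3$ and $r_n=\sqrt{1+t_n}$. Along any subsequence for which \eqref{tangent} holds, $r_nu^n(t_n,x_n+r_n\,\cdot)$ tends to $v(1-\lam^2)$ in $L^4_{\rm loc}$, where $v(0)$ means $v_0$.
\end{thm}

Here is a family of examples with no preferred direction. Let $\gamma:\R/\Z\to\R^3$ be a smooth embedded curve with $|\gamma'|=1$. Let $F:\R/\Z\to SO(3)$ and $\theta:\R/\Z\to\R/2\pi\Z$ be smooth, with $Fe_3=\gamma'$. Denote by $\mathcal R(\alpha)$ the rotation of angle $\alpha$ around $e_3$ and by $D$ the unit disc. For large integers $n$,
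$$\Phi_n(z,s)=n\gamma(s)+F_n(s)(z,0),\qquad F_n(s)=F(s)\mathcal R(n\theta(s)),\qquad (z,s)\in D\times\R/\Z,$$
parametrizes a tube of radius one around $n\gamma$, twisted at the rate $\theta'(s)$. Take any $\Psi\in C_c^\infty(D\times\R/\Z;\R^3)$. Take any measurable $\varsigma$ on $D\times\R/\Z$, bounded between two positive constants and continuous in $s$ with values in $L^1(D)$. Define $\rho_0^n\circ\Phi_n=\varsigma$ and $A_n\circ\Phi_n=F_n\Psi$, and set $\rho_0^n=1$ and $A_n=0$ outside the tube.

\begin{cor}\label{cor1}
Let $W_0\in H^1$ generate a global strong solution of N-S. Then for all large $n$, the density $\rho_0^n$ and the velocity
$$u_0^n(x)=n^{-1}W_0(x/n)+\curl A_n(x)$$
generate a unique global strong solution of \eqref{INS}.
\end{cor}

For instance, $W_0$ may be zero, or any smooth compactly supported axisymmetric field without swirl. The $\dot B^{-1}_{\infty,\infty}$ norm of $u_0^n$ can be made as large as we wish by the choice of $\Psi$. The problem raised in \cite{Liu} is the straight and untwisted case.

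\begin{cor}\label{cor2}
Let $U,V\in H^1(\R^3)\cap L^\infty(\R_{x_3};H^1(\R^2))$ be as in \eqref{slow}. Let $\varsigma$ be bounded between two positive constants, with $x_3\mapsto\varsigma(\cdot,x_3)-1$ bounded and uniformly continuous in $L^3(\R^2)$. Then for small $\ve$, the data $(\varsigma(x_1,x_2,\ve x_3),u_0^\ve)$ generate a unique global strong solution of \eqref{INS}.
\end{cor}

\begin{rmk}
When $\rho_0\equiv1$, the unit length can be scaled away, since $\|\na(\mu u_0(\mu\,\cdot))\|_{L^2}\to0$ as $\mu\to0$. Theorem \ref{thm1} then gives a scale-invariant criterion for N-S. A divergence-free field $u_0\in H^1$ generates a global solution if $\sup_{x,R>0}R^{-1}\int_{B(x,R)}|u_0|^2\leq M-1$ and \eqref{flat} holds for all $x$ and all $r>0$.
\end{rmk}

\begin{rmk}
We construct no approximate solution and use no low-frequency assumption. The main difficulty is to localize the energy estimates. The pressure depends nonlocally on $(\rho-1)(\pa_tu+u\cdot\na u)$, and $\rho-1$ is neither small nor regular. We use instead that $\rho-1$ is sparse at large scales. This gains a power of the scale (Lemma \ref{lemP}), and the gain persists under the flow (Proposition \ref{prop3}).

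Several ingredients come from earlier work. The splitting of the pressure is as in \cite{CZ}, and the time weights are as in \cite{PZZ}. Local and weighted energy estimates for N-S are developed in \cite{LR,FDLR,BT}. Compactness arguments with a planar limit were used for regularity criteria in \cite{Seregin,GM}. Estimating a difference of densities by duality follows \cite{Hoff,DW}.
\end{rmk}

\begin{rmk}
The constant $\epsilon$ comes from a compactness argument and is not explicit, unlike the threshold in \cite{LZ}. Vacuum is excluded, and \eqref{M} requires the density to approach a constant on average at large scales.
\end{rmk}

\noindent{\bf Notations:} We write $\vr=\rho-1$, $\dot u=\pa_tu+u\cdot\na u$ and
$$\cD=|\pa_tu|+|\dot u|+|\na^2u|+|\na P|.$$
We set $\ell_\lam(t)=\sqrt{\lam^2+t}$ and $L^p_T(B)=L^p(]0,T[;B)$. The number $M$ is fixed throughout, and constants $C$ may depend on it.

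\section{Functional spaces and some technical lemmas}\label{sec2}

We shall use the norms
$$\|f\|_{\dot M^{1,3}}=\sup_{x,\,R>0}R^{-2}\int_{B(x,R)}|f|\,dy,\qquad \|f\|_{H^1_{\rm uloc}}=\sup_x\|f\|_{H^1(B(x,1))}.$$

\begin{defi}\label{defA}
Let $\lam\in[0,1]$. We denote by $\cA_\lam(T,N)$ the set of solutions of the first three equations of \eqref{INS} on $]0,T]\times\R^3$ such that $M^{-1}\leq\rho\leq M$ and, for all $x\in\R^3$, $t\in]0,T]$ and $R\geq\ell_\lam(t)$,
\begin{gather}
\int_{B(x,R)}|\vr(t)|^3\,dy\leq N\lam^2R,\label{A1}\\
\int_{B(x,R)}\bigl(|u|^2+\ell_\lam^2|\na u|^2\bigr)(t)\,dy+\int_0^t\!\!\int_{B(x,R)}\bigl(|\na u|^2+\ell_\lam^2\cD^2\bigr)\,dy\,ds\leq NR.\label{A2}
\end{gather}
The initial datum is the limit of $(\rho(t),u(t))$ in the sense of distributions as $t\to0$.
\end{defi}

Note that $\lam=0$ forces $\rho\equiv1$. If $(\rho,u)\in\cA_1(T,N)$ and $r\geq1$, then
\begin{equation}\label{scale}
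\bigl(\rho(r^2t,x+ry),\,ru(r^2t,x+ry)\bigr)\in\cA_{1/r}(T/r^2,N).
\end{equation}
Similarly, by \eqref{M} and weak lower semicontinuity, a tangent datum satisfies $\dive v_0=0$, $M^{-1}\leq\bar\rho_0\leq M$ and, for all $x$ and $R\geq1$,
\begin{equation}\label{Mlam}
\int_{B(x,R)}|\bar\rho_0-1|^3\,dy\leq M\lam^2R,\qquad\int_{B(x,R)}\bigl(|v_0|^2+\lam^2|\na v_0|^2\bigr)\,dy\leq MR .
\end{equation}
The gradient term is absent when $\lam=0$.

\begin{defi}\label{deftame}
A solution $(\bar\rho,v)$ which belongs to $\cA_\lam(T,N)$ for some $N$ is \emph{tame} if $\na v\in L^2_T(\dot M^{1,3})$ and if, in the case $\lam>0$, also
$$v\in L^1_T(W^{1,\infty}),\qquad \sqrt t\,\dot v\in L^2_T(H^1_{\rm uloc}),\quad\text{where }\dot v=\pa_tv+v\cdot\na v .$$
\end{defi}

\begin{lem}[\cite{PZZ}, Theorem 1.2, Remark 2.1 and Lemma 3.1]\label{lemloc}
Let $M^{-1}\leq\rho_0\leq M$ and let $u_0\in H^1$ be divergence-free. Then \eqref{INS} has a unique maximal solution on $[0,T^*[$, called strong, such that $M^{-1}\leq\rho\leq M$ and, for all $T<T^*$,
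\begin{gather*}
u\in C([0,T];H^1),\qquad \na u\in L^1_T(L^\infty),\\
\cD,\ \sqrt t\,\na\pa_tu\in L^2_T(L^2),\qquad \sqrt t\,\cD\in L^\infty_T(L^2).
\end{gather*}
If $T^*<\infty$, then $\|\na u(t)\|_{L^2}$ is unbounded on $[0,T^*[$.
\end{lem}

\begin{lem}[\cite{MZ}]\label{lemMZ}
For $h\in W^{1,1}(\R^3)$ one has $\int|f||h|\,dy\leq C\|f\|_{\dot M^{1,3}}\|\na h\|_{L^1}$.
\end{lem}

For $x\in\R^3$ and $L\geq1$, let
$$\phi(y)=\bigl(1+|y-x|^2/L^2\bigr)^{-1},\qquad\|f\|_\phi=\|\phi^{1/2}f\|_{L^2}.$$
This weight is comparable to a constant on each ball of radius $2L$, and
\begin{gather}
|\na\phi|\leq2L^{-1}\phi^{3/2},\qquad|\D\phi|\leq CL^{-2}\phi,\label{phi1}\\
\sup_{R\geq L}\f LR\|f\|_{L^2(B(x,R))}\leq2\|f\|_\phi,\qquad\|f\|_\phi^2\leq C\sup_{R\geq L}\f LR\int_{B(x,R)}|f|^2dy.\label{phi2}
\end{gather}
It is a Muckenhoupt $A_2$ weight, uniformly in $x$ and $L$. Hence the Riesz transforms $R_i$ are uniformly bounded for $\|\cdot\|_\phi$ (see \cite[Chapter V]{Stein}).

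\begin{lem}\label{lemprod}
Let $0<\ell\leq L$, and suppose that $\|u\|_{L^4(B(y,\ell))}\leq K\ell^{-1/4}$ for all $y$. Then for every $\eta>0$,
$$\||u|f\|_\phi\leq K\bigl(\eta\|\na f\|_\phi+C_\eta\ell^{-1}\|f\|_\phi\bigr).$$
The same holds for any $\ell>0$ with $\phi$ replaced by $1$.
\end{lem}

\begin{proof}
On a ball $B$ of radius $\ell$, the Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\|f\|_{L^4(B)}\leq\ell^{1/4}\bigl(\eta\|\na f\|_{L^2(B)}+C_\eta\ell^{-1}\|f\|_{L^2(B)}\bigr).
\end{equation}
Apply H\"older's inequality on $B$, and sum over a covering of $\R^3$ with bounded overlap.
\end{proof}

By \eqref{GN}, a solution in $\cA_\lam(T,N)$ satisfies the assumption of this lemma with $\ell=\ell_\lam(t)$ and $K=C\sqrt N$.

Taking the divergence of the momentum equation gives
\begin{equation}\label{eqP}
-\D P=\pa_i\pa_j(u^iu^j)+\dive(\vr\,\dot u).
\end{equation}

\begin{lem}\label{lemP}
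Suppose that $\|\vr\|_{L^3(B(x,R))}\leq mR^{1/3}$ for all $R\geq L$. Let $|u|^2$, $\dot u$ and $\na P$ have finite norms $\|\cdot\|_\phi$, and let \eqref{eqP} hold. Then, after subtracting a constant from $P$,
\begin{equation}\label{Pest}
L^{-1}\|\phi P\|_{L^2}\leq CL^{-1}\||u|^2\|_\phi+CmL^{-2/3}\|\dot u\|_\phi .
\end{equation}
\end{lem}

\begin{proof}
Write $B_R=B(x,R)$ and $f=\vr\,\dot u$. Put $P_1=R_iR_j(u^iu^j)$ and $P_2=\pa_i(4\pi|\cdot|)^{-1}*f^i$. Then $\|\phi P_1\|_{L^2}\leq\|P_1\|_\phi\leq C\||u|^2\|_\phi$. For $R\geq L$, H\"older's inequality and \eqref{phi2} give
$$\|f\|_{L^{6/5}(B_R)}\leq CmR^{4/3}L^{-1}\|\dot u\|_\phi .$$
We treat the part of $f$ in $B_{2R}$ by the Hardy-Littlewood-Sobolev inequality. On $B_R$, the remaining part contributes to $|P_2|$ at most
$$C\sum_{j\geq1}(2^jR)^{-2}\|f\|_{L^1(B_{2^{j+1}R})}\leq Cm\sum_{j\geq1}(2^jR)^{-1/6}L^{-1}\|\dot u\|_\phi .$$
Therefore $\|P_2\|_{L^2(B_R)}\leq CmR^{4/3}L^{-1}\|\dot u\|_\phi$. Taking $R=2^kL$ and summing, we get
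$$\|\phi P_2\|_{L^2}\leq Cm\sum_{k\geq0}4^{-k}2^{4k/3}L^{1/3}\|\dot u\|_\phi\leq CmL^{1/3}\|\dot u\|_\phi .$$
Finally, $H=P-P_1-P_2$ is harmonic. By Poincar\'e's inequality for $P$ and \eqref{phi2}, we have $\inf_c\|H-c\|_{L^2(B_R)}=O(R^2)$. Thus $|\na H|=O(R^{-1/2})$ on $B_{R/2}$, and $H$ is constant.
\end{proof}

The last lemma is proved in Appendix \ref{appA}. Its point is that the bound does not depend on the pitch.

\begin{lem}\label{lemhel}
Let $\lam\in[0,1[$, and let $(\bar\rho_0,v_0)$ be a helical datum satisfying $\dive v_0=0$, $M^{-1}\leq\bar\rho_0\leq M$ and \eqref{Mlam}. Then it generates a tame solution on $]0,1-\lam^2]$, and $\|v(1-\lam^2)\|_{L^4(B(0,1))}\leq K_0$ with $K_0$ depending only on $M$.
\end{lem}

\section{Weighted energy estimates of $u$}\label{sec3}

In this section $\ell(t)=\sqrt{1+t}$. For a strong solution we consider the continuous function
$$a(t)=\sup_{y\in\R^3}\ell(t)^{1/4}\|u(t)\|_{L^4(B(y,\ell(t)))}.$$

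\begin{prop}\label{prop3}
Let $(\rho,u)$ be a strong solution whose datum satisfies \eqref{M}. If $T<T^*$ and $a\leq K$ on $[0,T]$, then $(\rho,u)\in\cA_1(T,N)$ with $N$ depending only on $M$ and $K$. If $a\leq K$ on $[0,T^*[$, then $T^*=\infty$.
\end{prop}

\begin{proof}
Constants depend on $M$ and $K$, but not on the large number $A$ chosen below. Let $X$ be the flow of $u$.

{\bf Step 1.} Let $t\leq T$, and assume that
\begin{equation}\label{disp}
|X(s,y)-y|\leq A\ell(s)\qquad\forall\ s\leq t,\ y\in\R^3 .
\end{equation}
Fix $x$ and $L\geq A\ell(t)$, and define
$$E_0=\sup_{s\leq t}\|u\|_\phi^2+\int_0^t\|\na u\|_\phi^2\,ds,\qquad E_1=\sup_{s\leq t}\ell^2\|\na u\|_\phi^2+\int_0^t\ell^2\|\cD\|_\phi^2\,ds .$$
We claim that there are $A_0$ and $C_1$ such that, if $A\geq A_0$,
\begin{equation}\label{E}
E_0+E_1\leq C_1L .
\end{equation}

The flow preserves volume and transports $\vr$. So for $s\leq t$ and $R\geq L$,
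$$\int_{B(x,R)}|\vr(s)|^3dy\leq\int_{B(x,2R)}|\vr(0)|^3dy\leq2MR .$$
Lemmas \ref{lemprod} and \ref{lemP} then give
\begin{equation}\label{3.3}
L^{-1}\bigl(\||u|^2\|_\phi+\|\phi P\|_{L^2}\bigr)\leq CL^{-1}\bigl(\|\na u\|_\phi+\ell^{-1}\|u\|_\phi\bigr)+CL^{-2/3}\|\cD\|_\phi .
\end{equation}
Next, $\na^2u$ and $\na P$ are obtained from $\rho\dot u$ by Riesz transforms, so
$$\|\cD\|_\phi\leq C\|\pa_tu\|_\phi+C\|u\cdot\na u\|_\phi.$$
By Lemma \ref{lemprod} with $f=\na u$, we obtain for every $\eta>0$
\begin{equation}\label{3.4}
\begin{split}
\|\cD\|_\phi&\leq C\|\pa_tu\|_\phi+C\ell^{-1}\|\na u\|_\phi,\\
\|u\cdot\na u\|_\phi&\leq\eta\|\pa_tu\|_\phi+C_\eta\ell^{-1}\|\na u\|_\phi .
\end{split}
\end{equation}

Testing the momentum equation with $\phi\,\pa_tu$ gives
$$\f12\f d{ds}\|\na u\|_\phi^2+\|\sqrt\rho\,\pa_tu\|_\phi^2=\int\bigl(P\na\phi-(\na\phi\cdot\na)u-\phi\rho\,u\cdot\na u\bigr)\cdot\pa_tu\,dy .$$
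By \eqref{phi1}, the right-hand side is at most
$$C\|\pa_tu\|_\phi\bigl(L^{-1}\|\phi P\|_{L^2}+L^{-1}\|\na u\|_\phi+\|u\cdot\na u\|_\phi\bigr).$$
We insert \eqref{3.3} and \eqref{3.4}, and take $\eta$ and $L^{-2/3}\leq A^{-2/3}$ small. This yields
\begin{equation}\label{3.5}
\f d{ds}\|\na u\|_\phi^2+c\|\cD\|_\phi^2\leq C\ell^{-2}\bigl(\|\na u\|_\phi^2+L^{-2}\|u\|_\phi^2\bigr).
\end{equation}
Multiply by $\ell^2=1+s$ and integrate. Since $t\leq L^2$, we find
\begin{equation}\label{3.6}
E_1\leq C\|\na u_0\|_\phi^2+CE_0 .
\end{equation}

Testing with $\phi u$ and using \eqref{3.3} gives
\begin{align*}
\f12\f d{ds}\|\sqrt\rho\,u\|_\phi^2+\|\na u\|_\phi^2&=\int\Bigl(\f{|u|^2}2(\D\phi+\rho u\cdot\na\phi)+Pu\cdot\na\phi\Bigr)dy\\
&\leq C\|u\|_\phi\bigl(L^{-1}\|\na u\|_\phi+L^{-1}\ell^{-1}\|u\|_\phi+L^{-2/3}\|\cD\|_\phi\bigr).
\end{align*}
The time integrals of the first two terms are at most $C\ell(t)L^{-1}E_0\leq CA^{-1}E_0$. Since $\int_0^t\ell^{-2}ds\leq2\log L$, the integral of the third is at most
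$$CL^{-2/3}(\log L)^{1/2}(E_0E_1)^{1/2}\leq CA^{-1/2}(E_0+E_1).$$
Thus $E_0\leq C\|u_0\|_\phi^2+CA^{-1/2}(E_0+E_1)$. By \eqref{M} and \eqref{phi2}, $\|u_0\|_\phi^2+\|\na u_0\|_\phi^2\leq CL$. Together with \eqref{3.6}, this proves \eqref{E}.

{\bf Step 2.} Assume \eqref{disp}, and apply \eqref{E} with $x=y$ and $L=A\ell(t)$. Up to time $t$, the trajectory of $y$ stays in the closed ball of center $y$ and radius $L$. Sobolev's inequality on $B(X(s,y),\ell(s))$ gives
$$|u(s,X(s,y))|\leq C\ell(s)^{-3/2}\|u(s)\|_\phi+C\ell(s)^{1/2}\|\na^2u(s)\|_\phi .$$
Integrating in time, we obtain
$$|X(t,y)-y|\leq C\ell(t)^{1/2}(E_0+E_1)^{1/2}\leq C(C_1A)^{1/2}\ell(t).$$
We fix $A\geq A_0$ so large that the right-hand side is at most $A\ell(t)/2$. The function $\sup_y|X(t,y)-y|$ is continuous, so \eqref{disp} holds with $t=T$.

Now let $t\leq T$ and $R\geq\ell(t)$. Then \eqref{A2} follows from \eqref{E} with $L=AR$. Also \eqref{A1} follows from \eqref{M} on $B(x,(1+A)R)$.

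Finally, the computation leading to \eqref{3.5} with $\phi=1$ has no pressure term, and gives $\f d{dt}\|\na u\|_{L^2}^2\leq C\ell^{-2}\|\na u\|_{L^2}^2$. The last assertion follows from Lemma \ref{lemloc}.
\end{proof}

\section{Uniqueness in the class $\cA_\lam$}\label{sec4}

\begin{prop}\label{prop4}
Let $\lam\in[0,1[$ and $T=1-\lam^2$. Let $(\rho,u)$ and $(\bar\rho,v)$ belong to $\cA_\lam(T,N)$ and have the same initial datum. If $(\bar\rho,v)$ is tame, then $(\rho,u)=(\bar\rho,v)$.
\end{prop}

\begin{proof}
We use the weight $\phi$ with $x=0$ and $L\geq1$. Constants may depend on $\lam$, $N$ and the norms of $v$ in Definition \ref{deftame}, but not on $L$. Let $w=u-v$, and let $\bar P$ be the pressure of $(\bar\rho,v)$.

{\bf Step 1. The flux terms.} Set
$$h_L(t)=L^{-1}\bigl(\||u|^2\|_\phi+\||v|^2\|_\phi+\|\phi P\|_{L^2}+\|\phi\bar P\|_{L^2}\bigr).$$
By \eqref{A2}, \eqref{phi2} and Lemma \ref{lemprod},
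$$\int_0^t\||u|^2\|_\phi\,ds\leq C\int_0^t\bigl(\|\na u\|_\phi+s^{-1/2}\|u\|_\phi\bigr)ds\leq C\sqrt{tL}.$$
If $\lam>0$, we also have $\int_0^t\|\dot u\|_\phi\,ds\leq C\sqrt{tL}$. If $\lam=0$, Lemma \ref{lemP} applies with $m=0$. The same is true for $v$. In both cases \eqref{Pest} yields
\begin{equation}\label{hL}
\int_0^th_L\,ds\leq C\sqrt t\,L^{-1/6}.
\end{equation}

{\bf Step 2. The initial time.} We claim that $\|w(t_j)\|_\phi\to0$ for some sequence $t_j\to0$. If $\lam>0$, this holds because $\int_0^T\|\pa_tw\|_\phi^2\,dt<\infty$.

If $\lam=0$, then $\pa_tw=\dive G$ with
$$G=\na w-u\otimes u+v\otimes v-(P-\bar P){\rm Id}.$$
By \eqref{hL} and \eqref{A2}, we have $\int_0^t\|G\|_{L^2(B(0,R+1))}\,ds\leq C_R\sqrt t$ for each $R$. Let $\chi_\delta$ be a standard mollifier at scale $\delta=\Lambda\sqrt t\leq1$. Since $w$ has zero initial datum, $\chi_\delta*w(t)=\int_0^t\dive(\chi_\delta*G)\,ds$. Hence
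$$\|w(t)\|_{L^2(B(0,R))}\leq C_R\Lambda^{-1}+\Lambda\sqrt t\,\|\na w(t)\|_{L^2(B(0,R+1))}.$$
As $\|\na w\|_\phi^2$ is integrable in time, there are $t_j\to0$ with $t_j\|\na w(t_j)\|_\phi^2\to0$. Letting $j\to\infty$ and then $\Lambda\to\infty$, we see that $w(t_j)\to0$ in $L^2_{\rm loc}$. By \eqref{A2}, $\int_{|y|>R}\phi|w|^2dy\leq CL^2/R$ uniformly in time. The claim follows.

{\bf Step 3. The difference of the densities.} Define the bounded functions
$$\zeta(t)=\|\sqrt\rho\,w(t)\|_\phi^2+\int_0^t\|\na w\|_\phi^2\,ds,\qquad Y(t)=\sup_{s\leq t}\zeta(s).$$
Let $\sigma=\rho-\bar\rho$, which vanishes if $\lam=0$. For $\lam>0$ it solves
$$\pa_t\sigma+\dive(\sigma v)=-\dive(\rho w),\qquad\sigma(0)=0.$$
Let $X_{s,t}$ be the flow of $v$ from time $s$ to time $t$. It preserves volume, and both $X_{s,t}-{\rm id}$ and $\na X_{s,t}$ are bounded. For $\psi\in C_c^\infty$, we test the equation with $(s,y)\mapsto\psi(X_{s,t}(y))$. This gives
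\begin{equation}\label{dual}
\Bigl|\int\sigma(t)\psi\,dy\Bigr|\leq C\int\xi(t)|\na\psi|\,dy,\qquad\xi(t,y)=\int_0^t|w|(s,X_{t,s}(y))\,ds .
\end{equation}
Tile $\R^3$ by unit cubes $Q$ with centers $y_Q$, and let $[f]^2=\sum_Q\phi(y_Q)\|f\|_{L^4(Q)}^2$. The set $X_{t,s}(Q)$ lies within a bounded distance of $Q$, so $[f\circ X_{t,s}]\leq C[f]$. By Sobolev's inequality on each cube,
$$[\xi(t)]\leq C\int_0^t\bigl(\|w\|_\phi+\|\na w\|_\phi\bigr)ds\leq C\sqrt{tY(t)}.$$
For $\psi=\phi\,\dot v\cdot w$ we have
$$\||\psi|+|\na\psi|\|_{L^{4/3}(Q)}\leq C\phi(y_Q)\|\dot v\|_{H^1_{\rm uloc}}\|w\|_{H^1(Q)}.$$
Hence $\psi$ and $\xi(|\psi|+|\na\psi|)$ are integrable for almost every $t$, and \eqref{dual} extends to this $\psi$ by truncation and mollification. We obtain
\begin{equation}\label{4.3}
\Bigl|\int\phi\,\sigma\,\dot v\cdot w\,dy\Bigr|\leq C\sqrt{tY(t)}\,\|\dot v\|_{H^1_{\rm uloc}}\bigl(\|w\|_\phi+\|\na w\|_\phi\bigr).
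\end{equation}

{\bf Step 4. The energy estimate.} The difference $w$ solves
$$\rho(\pa_tw+u\cdot\na w)-\D w+\na(P-\bar P)=-\rho\,w\cdot\na v-\sigma\dot v .$$
For $t>0$, the bounds \eqref{A2} allow us to test this equation with $\phi w$. By \eqref{phi1},
$$\f12\f d{dt}\|\sqrt\rho\,w\|_\phi^2+\|\na w\|_\phi^2\leq C\|w\|_\phi^2+Ch_L\|w\|_\phi+C\int\phi|\na v||w|^2dy+\Bigl|\int\phi\,\sigma\,\dot v\cdot w\,dy\Bigr| .$$
Lemma \ref{lemMZ} with $h=\phi|w|^2$ gives
$$\int\phi|\na v||w|^2dy\leq C\|\na v\|_{\dot M^{1,3}}\|w\|_\phi\bigl(\|w\|_\phi+\|\na w\|_\phi\bigr).$$
With \eqref{4.3} and Young's inequality, we arrive at
$$\zeta'\leq kY+Ch_LY^{1/2},\qquad k=C\bigl(1+\|\na v\|_{\dot M^{1,3}}^2+t\|\dot v\|_{H^1_{\rm uloc}}^2\bigr),$$
where the last term of $k$ is omitted if $\lam=0$. The function $k$ is integrable and independent of $L$. Integrating from $t_j$, letting $j\to\infty$ and using \eqref{hL}, we get
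$$Y(t)\leq2\int_0^tkY\,ds+CL^{-1/3}.$$
By Gronwall's inequality, $Y(T)\leq CL^{-1/3}$. As $L\to\infty$, $\phi$ increases to $1$, so $w=0$. Then $\sigma=0$ by \eqref{dual}.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec5}

Let $a_n$ be the function $a$ of Section \ref{sec3} associated with $u^n$. By \eqref{M} and \eqref{GN}, we may enlarge $K_0$ so that $a_n(0)\leq K_0$ for all $n$. Put $K=K_0+1$, and let $N$ be given by Proposition \ref{prop3}.

{\bf Step 1. Rescaling.} Consider times $t_n$ such that $a_n\leq K$ on $[0,t_n]$, and points $x_n$. Let $r_n=\sqrt{1+t_n}$, $\lam_n=1/r_n$ and
$$\wt\rho^n(t,y)=\rho^n(r_n^2t,x_n+r_ny),\qquad\wt u^n(t,y)=r_nu^n(r_n^2t,x_n+r_ny).$$
By Proposition \ref{prop3} and \eqref{scale}, this solution belongs to $\cA_{\lam_n}(T_n,N)$ with $T_n=1-\lam_n^2$. By \eqref{M}, we may extract a subsequence for which \eqref{tangent} holds. Let $T=1-\lam^2$. We claim that
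\begin{equation}\label{conv}
\wt u^n(T_n)\to v(T)\quad\text{in }L^4_{\rm loc},
\end{equation}
where $v$ is the tame solution issued from the tangent datum.

{\bf Step 2. Compactness.} Extend $(\wt\rho^n,\wt u^n)$ to $[0,1]$ by its value at $T_n$. Let $\tau>0$, or $\tau=0$ if $\lam>0$. On $[\tau,1]$, the sequence $\wt u^n$ is bounded in $L^\infty(H^1_{\rm loc})$, and $\pa_t\wt u^n$ is bounded in $L^2(L^2_{\rm loc})$. By Ascoli's theorem, a subsequence of $\wt u^n$ converges in $C([\tau,1];L^4_{\rm loc})$, for every such $\tau$, to a field $u$. If $\lam=1$, this already proves \eqref{conv}.

Let $\lam<1$. By the continuity equation, we may also assume that $\wt\rho^n(t)$ converges weakly-$*$ to some $\rho(t)$, uniformly in $t$. These convergences suffice to pass to the limit in the conservative form of the system, since
$$\wt\rho^n(\pa_t\wt u^n+\wt u^n\cdot\na\wt u^n)=\pa_t(\wt\rho^n\wt u^n)+\dive(\wt\rho^n\wt u^n\otimes\wt u^n).$$
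By weak lower semicontinuity, $(\rho,u)\in\cA_\lam(T,N)$.

If $\lam>0$, the initial datum of $(\rho,u)$ is $(\bar\rho_0,v_0)$, since we could take $\tau=0$. If $\lam=0$, then $\wt\rho^n\to1$ in $L^3_{\rm loc}$ uniformly in time, by \eqref{A1}. For divergence-free $\varphi\in C_c^\infty$, the momentum equation and \eqref{A2} give
$$\Bigl|\int\bigl(\wt\rho^n\wt u^n(t)-\wt\rho^n\wt u^n(0)\bigr)\cdot\varphi\,dy\Bigr|\leq C_\varphi t .$$
Hence $|\int(u(t)-v_0)\cdot\varphi\,dy|\leq C_\varphi t$. Any weak limit point $z$ of $u(t)-v_0$ as $t\to0$ is therefore curl-free and divergence-free. It is harmonic and satisfies $\int_{B(0,R)}|z|^2dy\leq CR$, so $z=0$. The initial datum is again $(\bar\rho_0,v_0)$.

Proposition \ref{prop4} now gives $u=v$. The limit does not depend on the further subsequence, and \eqref{conv} follows.

{\bf Step 3. Conclusion.} Suppose that $a_n$ reaches the value $K$ for infinitely many $n$. Let $t_n$ be the first time at which it does. Choose $x_n$ so that
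$$\|\wt u^n(T_n)\|_{L^4(B(0,1))}=r_n^{1/4}\|u^n(t_n)\|_{L^4(B(x_n,r_n))}\geq K-1/n .$$
By \eqref{conv}, $\|v(T)\|_{L^4(B(0,1))}\geq K>K_0$. If $\lam<1$, this contradicts the assumption. If $\lam=1$, it contradicts $a_n(0)\leq K_0$.

Thus for large $n$ we have $a_n<K$ on the whole lifespan. By Proposition \ref{prop3}, the solution is global and satisfies \eqref{decay}. The last assertion of the theorem is \eqref{conv}. \qed

\section{The proof of Theorem \ref{thm1} and of the corollaries}\label{sec6}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Let $K_0$ be given by Lemma \ref{lemhel}, and $N$ by Theorem \ref{thm2}. If no $\epsilon$ works, there are data $(\rho_0^n,u_0^n)$ satisfying \eqref{M} and \eqref{flat} with $\epsilon=1/n$, for which the conclusion fails. By Theorem \ref{thm2} and Lemma \ref{lemhel}, we reach a contradiction once we show that every tangent datum is helical.

Let $f_n$ be the image by $e^\D$ of the rescaled pair in \eqref{tangent}, and let $f=e^\D(\bar\rho_0,v_0)$. The bounds \eqref{M} imply that $f_n\to f$ in $C^1_{\rm loc}$. After rescaling, \eqref{flat} at $(x_n,r_n)$ provides screw fields $Z_n$ such that
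$$|\cL_{Z_n}f_n|\leq1/n\quad\text{on }B(0,n).$$
Write $Z_n(y)=b_n+\Omega_n\times y$, where $\Omega_n=\kappa_ne_n$. Since $|b_n|=|Z_n(0)|\geq1$, a subsequence of $Z_n/(|b_n|+|\Omega_n|)$ converges to a nonzero field $Z=b+\Omega\times y$, and
$$\cL_Zf=0,\qquad\text{where }\cL_Zu=Z\cdot\na u-\Omega\times u\ \text{ on vector fields.}$$
If $\Omega=0$ or $b\cdot\Omega\neq0$, then $Z$ is a multiple of a screw field, and $f$ is helical.

Otherwise $Z$ generates the rotations around an axis. The axis of $Z_n$ has direction $e_n$ and passes through $\Omega_n\times b_n/|\Omega_n|^2$. So it converges to the axis of $Z$, and we may assume that $e_n\to e$. Let $\Pi_n$ and $\Pi$ be the averages over the rotations around these axes, acting in the natural way on scalars and vector fields. The operator $\Pi_n$ annihilates the rotational part of $\cL_{Z_n}$ and commutes with $e_n\cdot\na$. Hence
$$e_n\cdot\na\,\Pi_nf_n=\Pi_n\cL_{Z_n}f_n\to0\quad\text{locally uniformly.}$$
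In the limit, $e\cdot\na\,\Pi f=0$. Since $\cL_Zf=0$, we have $\Pi f=f$. So $f$ is planar, and in particular helical.

Finally, $e^\D$ commutes with rigid motions and is injective on tempered distributions. Therefore $(\bar\rho_0,v_0)$ is helical.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor1}}]
The tube meets $B(x,R)$ in a set of measure at most $CR$ for $R\geq1$, and the derivatives of $A_n$ are bounded uniformly in $n$. Also $\int_{B(x,R)}|W_0|^2dy\leq CR\|W_0\|_{L^3}^2$, and this bound is scale invariant. Hence \eqref{M} holds with a fixed $M$. Let us determine the tangent data.

The rescaled ambient field is $\mu_nW_0(x_n/n+\mu_ny)$, where $\mu_n=r_n/n$. By density of $C_c$ in $L^3$, it tends weakly to zero unless $(\mu_n,x_n/n)$ has a limit point $(\mu,\bar x)$ in $]0,\infty[\times\R^3$.

Suppose that $\lam>0$. Then $\mu_n\to0$, and only the tube contributes. If ${\rm dist}(x_n,n\gamma)\to\infty$, the tangent datum is $(1,0)$. Otherwise we may assume that $x_n-n\gamma(s_n)$, $F_n(s_n)$ and $s_n$ converge. Let $s_*=\lim s_n$ and $\kappa=\theta'(s_*)$. Locally uniformly with all derivatives,
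\begin{gather*}
F_n(s_n)^{-1}F_n(s_n+y_3/n)\to\mathcal R(\kappa y_3),\\
F_n(s_n)^{-1}\bigl(\Phi_n(z,s_n+y_3/n)-n\gamma(s_n)\bigr)\to y_3e_3+\mathcal R(\kappa y_3)(z,0).
\end{gather*}
Up to a rigid motion and a dilation, the tangent datum is thus $(\bar\rho_0,\curl\bar A)$, where at the point $y_3e_3+\mathcal R(\kappa y_3)(z,0)$ one has $\bar\rho_0=\varsigma(z,s_*)$ and $\bar A=\mathcal R(\kappa y_3)\Psi(z,s_*)$. This datum is helical, and Lemma \ref{lemhel} applies.

Suppose that $\lam=0$. Then $\bar\rho_0=1$, and the rescaled field $\curl A_n$ is $O(1/r_n)$ in $L^1_{\rm loc}$. So $v_0$ is either zero or $\mu W_0(\bar x+\mu y)$. In the second case, let $W$ be the global solution issued from $W_0$, and take $v(t,y)=\mu W(\mu^2t,\bar x+\mu y)$. The bounds of Lemma \ref{lemloc}, together with $t\leq R$ for $\sqrt t\leq\min(R,1)$, show that $v\in\cA_0(1,N')$ for some $N'$. It is tame because $\na v\in L^2_1(L^3)$ and $L^3\subset\dot M^{1,3}$. Moreover,
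$$\|v(1)\|_{L^4}\leq\sup_{t>0}t^{1/8}\|W(t)\|_{L^4}.$$
This supremum is finite. Indeed, the energy inequality provides a time at which $\|W\|_{L^2}\|\na W\|_{L^2}$ is small. From then on $\|\na W\|_{L^2}$ decreases, so it is $O(t^{-1/2})$, and $\|W(t)\|_{L^4}=O(t^{-3/8})$. Theorem \ref{thm2} now gives the result.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor2}}]
Take any sequence $\ve_n\to0$. We have $\|\pa_3u_0^\ve\|_{L^2}\leq C\sqrt\ve$, and the other terms in \eqref{M} are bounded on each horizontal plane. So \eqref{M} holds with a fixed $M$.

If $\lam>0$, the bound on $\pa_3u_0^\ve$ and the uniform continuity of $\varsigma$ show that the tangent datum does not depend on $y_3$.

Let $\lam=0$. Since $H^1(\R^3)\subset C_0(\R;L^2(\R^2))$, the horizontal slices of the fields $u_0^\ve$, $\ve\leq1$, lie in a compact subset of $L^2(\R^2)$. Uniformly on such a set, the $L^1$ norm on discs of radius $R$ is $o(R)$ as $R\to\infty$. Hence $\int_{B(x,R)}|u_0^\ve|\,dy=o(R^2)$ uniformly in $x$ and $\ve$, and the tangent datum is $(1,0)$.

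In both cases Lemma \ref{lemhel} and Theorem \ref{thm2} apply.
\end{proof}

\appendix

\section{The proof of Lemma \ref{lemhel}}\label{appA}

After a rigid motion, we may assume that $Z=e_3+\kappa\,e_3\times y$. The data are then periodic in $y_3$, with period $h=2\pi/|\kappa|$, or $h=1$ if $\kappa=0$.

Let $f$ be a tensor field which is invariant under the screw motions generated by $Z$. These motions map horizontal planes isometrically onto each other. So the $L^p$ norm of $f$ on a horizontal plane does not depend on the plane. We denote it by $|f|_p$. Then $|f|_p^p$ is also $h^{-1}$ times the integral of $|f|^p$ over $\R^2\times\R/h\Z$, and
\begin{equation}\label{slice}
\int_{B(x,R)}|f|^p\,dy\leq2R|f|_p^p .
\end{equation}
The ball $B(0,R)$ contains a cylinder of radius $R/2$ and height $R$. Letting $R\to\infty$ in \eqref{Mlam} therefore gives
$$|\bar\rho_0-1|_3^3\leq M\lam^2,\qquad|v_0|_2^2+\lam^2|\na v_0|_2^2\leq M .$$
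As in \cite{MTL}, invariant fields obey the two-dimensional inequalities
\begin{equation}\label{Lady}
|f|_4^2\leq C|f|_2|\na f|_2,\qquad|f|_\infty^2\leq C|f|_2|\na^2f|_2 .
\end{equation}
The constants are independent of $\kappa$, since these inequalities are applied plane by plane.

{\bf Step 1. Approximation.} On $\R^2\times\R/h\Z$, let $\PP$ be the Leray projector and $J_m$ the projection onto the frequencies $|\xi|\leq m$. Mollify $\bar\rho_0$ by a radial kernel at scale $1/m$, and solve
$$\pa_t\rho+v\cdot\na\rho=0,\qquad J_m\PP(\rho\dot v)=\D v,\qquad v=J_m\PP v,\qquad v(0)=J_mv_0 .$$
On the range of $J_m\PP$, the operator $J_m\PP\rho$ is coercive, and the $L^2$ norm controls all $W^{k,\infty}$ norms. So the contraction principle gives a unique local solution, which is global by the energy estimate below. By uniqueness it is invariant. The bounds on $\rho$ and the norm $|\rho-1|_3$ are preserved by the flow.

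{\bf Step 2. First-order estimates.} Testing with $v$ gives
$$|v(t)|_2^2+\int_0^t|\na v|_2^2\,ds\leq C.$$
Let $g=v\cdot\na v$. The equation and \eqref{Lady} give $|\na^2v|_2\leq M|\dot v|_2$ and $|g|_2\leq C|\na v|_2|\na^2v|_2^{1/2}$. Testing with $\pa_tv$, we obtain
$$\f d{dt}|\na v|_2^2+c\bigl(|\pa_tv|_2^2+|\dot v|_2^2+|\na^2v|_2^2\bigr)\leq C|\na v|_2^4 .$$
Multiplying by $\ell_\lam^2=\lam^2+t$ and using Gronwall's inequality, we find
\begin{equation}\label{first}
\ell_\lam(t)^2|\na v(t)|_2^2+\int_0^t\ell_\lam^2\bigl(|\pa_tv|_2^2+|\dot v|_2^2+|\na^2v|_2^2\bigr)ds\leq C,
\end{equation}
where $C$ depends only on $M$.

{\bf Step 3. Second-order estimates when $\lam>0$.} Here constants may depend on $\lam$, and $T=1-\lam^2$. Put $H=|v|_\infty+|\na v|_2$. By \eqref{Lady} and \eqref{first}, $H$ is bounded in $L^4(0,T)$, and
$$|g|_2\leq CH,\qquad|\na g|_2\leq CH|\na^2v|_2\leq CH\bigl(|\pa_tv|_2+H\bigr).$$
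Differentiate the equation in time, test with $\pa_tv$, and use $\pa_t\rho=-\dive(\rho v)$. With integrals taken over one period and divided by $h$, we get
\begin{align*}
\f12\f d{dt}|\sqrt\rho\,\pa_tv|_2^2+|\na\pa_tv|_2^2
&=-\int\rho v\cdot\na\bigl((\pa_tv+g)\cdot\pa_tv\bigr)-\int\rho(\pa_tv\cdot\na v)\cdot\pa_tv\\
&\leq CH\bigl(|\na\pa_tv|_2|\pa_tv|_2+|\na g|_2|\pa_tv|_2+|g|_2|\na\pa_tv|_2\bigr)\\
&\leq\f12|\na\pa_tv|_2^2+CH^2|\pa_tv|_2^2+CH^4 .
\end{align*}
We multiply by $t$ and apply Gronwall's inequality and \eqref{first}. This bounds $t|\pa_tv|_2^2$ and $\int_0^Tt|\na\pa_tv|_2^2\,dt$. With the estimate of $\na g$, it follows that
\begin{equation}\label{second}
\int_0^Tt|\na\dot v|_2^2\,dt\leq C .
\end{equation}

{\bf Step 4. The limit.} We let $m\to\infty$ as in Step 2 of Section \ref{sec5}. We obtain a helical solution $(\bar\rho,v)$ with $\na\bar P=-({\rm Id}-\PP)(\bar\rho\dot v)$, which satisfies the above estimates. It has the right initial datum. For $\lam>0$ this follows from \eqref{first}. For $\lam=0$ it follows from the bound on $\pa_tv$ in $L^2_T(H^{-1})$, which holds because $|v\otimes v|_2\leq C|\na v|_2$.

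By \eqref{slice}, the solution belongs to $\cA_\lam(T,C)$, and $\|\na v\|_{\dot M^{1,3}}\leq C|\na v|_2$ is square integrable in time. Since $\ell_\lam(T)=1$, \eqref{Lady} and \eqref{first} give, for any ball $B$ of radius one,
$$\|v(T)\|_{L^4(B)}^4\leq C|v(T)|_2^2|\na v(T)|_2^2\leq K_0^4,$$
with $K_0$ depending only on $M$.

It remains to check the other conditions of Definition \ref{deftame} when $\lam>0$. By \eqref{first} and \eqref{second}, $\sqrt t\,\dot v\in L^2_T(H^1_{\rm uloc})$. Interior elliptic estimates in $L^4$ for
$$\D\curl v=\curl(\bar\rho\dot v),\qquad\D v=-\curl\curl v$$
give $\|\na v\|_{L^\infty}\leq C(|\dot v|_4+|\na v|_2)$. Finally,
$$\int_0^T|\dot v|_4\,dt\leq C\Bigl(\int_0^T|\dot v|_2^2\,dt\Bigr)^{\f14}\Bigl(\int_0^Tt|\na\dot v|_2^2\,dt\Bigr)^{\f14}\Bigl(\int_0^Tt^{-\f12}dt\Bigr)^{\f12}<\infty .$$
As $|v|_\infty\leq H$, we conclude that $v\in L^1_T(W^{1,\infty})$. So the solution is tame. \qed

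\end{document}
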